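\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\rt}{\mathit{rt}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\push}{\mathrm{push}}
\newcommand{\interior}{\mathrm{int}}

\begin{document}
\title{Finiteness of Expected Runtimes is Undecidable for Interleaved Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Expected Runtimes of Interleaved Random Walks}
\institute{}
\maketitle

\begin{abstract}
For constant probability programs, whose guard is one linear inequation, the sign of the drift decides whether the expected runtime is finite. We study loops whose guard is a conjunction of linear inequations and where a scheduler repeatedly picks a variable, which a fair coin then changes by $\pm1$. These loops have no control locations, no tests in their body, and no drift. Nevertheless, we prove that their positive almost sure termination (PAST) is undecidable, already for 19 variables. We also show that PAST can always be certified by a single polynomial. Hence, PAST is $\Sigma^0_1$-complete for this class, and whenever it holds, the expected runtime is quadratic and computable to any precision.
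\keywords{Probabilistic Programs \and Expected Runtimes \and Positive Almost Sure Termination \and Random Walks \and Undecidability}
\end{abstract}

\section{Introduction}\label{sec:intro}

A central goal in the analysis of probabilistic programs is to find classes where termination and expected runtimes can be determined by complete methods. Giesl, Giesl, and Hark \cite{GGH19} achieved this for \emph{constant probability (CP) programs}. These are loops that add a random constant vector to their variables as long as one linear inequation holds. They proposed to extend this class further. Two obvious candidates for an extension are conjunctions in the guard and nondeterministic choice in the body. The following program $\PP_{cyc}$ uses both.
\[
\boxed{\begin{array}{l}
\texttt{while } (2x<3y+6z \;\wedge\; 2y<3z+6x \;\wedge\; 2z<3x+6y)\;\{\\
\qquad x=x\pm1 \quad\Box\quad y=y\pm1 \quad\Box\quad z=z\pm1;\\
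\}
\end{array}}
\]
In each iteration, a scheduler selects one of the three assignments, and then a fair coin determines the sign. So $\PP_{cyc}$ interleaves three independent symmetric random walks. Its expected runtime is finite if the scheduler always selects the same variable, and also if it selects uniformly at random. However, we will see that another scheduler makes the expected runtime infinite.

Our main result is that no algorithm can detect this behavior. \emph{For 19 interleaved symmetric random walks, it is undecidable whether a given conjunction of linear inequations leads to a finite expected runtime} (Thm.~\ref{thm:main}). The loop body is the same in all instances, and the guard is just a convex cone.

Sect.~\ref{sec:programs} introduces these programs and settles their almost sure termination. In Sect.~\ref{sec:certificates} we give a sound and complete proof rule for finite expected runtimes. It also yields asymptotically tight bounds and an algorithm that computes finite expected runtimes to any precision. Sect.~\ref{sec:undecidable} presents the undecidability result, and Sect.~\ref{sec:conclusion} discusses related work and the cases that remain open. All proofs are given in the appendix.

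\section{Expected Runtimes of Interleaved Random Walks}\label{sec:programs}

We write $\uu_i$ for the $i$-th unit vector, $\|\cdot\|$ for the Euclidean norm, and $\partial_v^2$ for the second derivative in direction $v$, with $\partial_i^2=\partial_{\uu_i}^2$. Vectors are compared componentwise.

\begin{definition}[IRW Program]\label{def:program}
For $m,r\geq1$ and $A\in\IZ^{m\times r}$, the \emph{interleaved random walk (IRW) program} with the integer variables $x=(x_1,\ldots,x_r)$ is
\[
\textnormal{\texttt{while }} (Ax>0)\;\{\; x_1=x_1\pm1 \;\;\Box\;\;\cdots\;\;\Box\;\; x_r=x_r\pm1;\;\}.
\]
Its \emph{guard cone} is $C=\{x\in\IR^r\mid Ax>0\}$. An \emph{anchor} is a point $x^*\in\IZ^r$ with $x^*+[-2,2]^r\subseteq C$.
\end{definition}

If $C$ is empty, then the loop is never entered. This can be checked by linear programming, and we exclude such programs from now on. Then $C$ is a non-empty open convex cone, so one can compute an anchor. We fix one for each program.

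\begin{definition}[Termination and Expected Runtime]\label{def:runtime}
A \emph{scheduler} maps every finite sequence of states to an index in $\{1,\ldots,r\}$. Together with an input $X_0=x\in\IZ^r$, it determines a random run $X_0,X_1,\ldots$ If $X_t\in C$ and the scheduler maps $X_0,\ldots,X_t$ to $i$, then $X_{t+1}$ is $X_t+\uu_i$ or $X_t-\uu_i$, each with probability $\tfrac12$. If $X_t\notin C$, then $X_{t+1}=X_t$. The \emph{termination time} is $T=\inf\{t\mid X_t\notin C\}$, and the \emph{expected runtime} $\rt(x)$ is the supremum of $\IE(T)$ over all schedulers.

The program is \emph{almost surely terminating (AST)} if $\IP(T<\infty)=1$ for all inputs and schedulers. It is \emph{positively almost surely terminating (PAST)} if $\rt(x)<\infty$ for all $x\in\IZ^r$.
\end{definition}

As usual (cf.~\cite{Puterman}), we have $\rt(x)=0$ for $x\notin C$ and
\begin{equation}\label{eq:bellman}
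\rt(x)=1+\max\nolimits_{1\leq i\leq r}\tfrac12\big(\rt(x+\uu_i)+\rt(x-\uu_i)\big)\qquad\text{for }x\in C\cap\IZ^r.
\end{equation}
Iterating this recurrence $t$ times from the zero function computes the rational number $\rt_t(x)=\sup\IE(\min(T,t))$.

\begin{example}[$\PP_{cyc}$ is not PAST]\label{ex:cyc}
Start in $(x,y,z)=(3,6,12)$ and select $x$ until it is $-4$ or $24$. The guard holds for $-4<x\leq24$. So this round takes $7\cdot21=147$ steps on average, and with probability $\tfrac14$ it ends in $(24,6,12)$. Up to a cyclic renaming of the variables, this is twice the initial state. Hence, the scheduler can continue in the same way with $y$, then with $z$, etc. Round $n$ is reached with probability $4^{-n}$ and then takes $147\cdot4^n$ steps on average. Thus, $\rt(3,6,12)=\infty$.

In contrast, the three faces of the guard cone are pairwise orthogonal. So if the variable is selected uniformly at random, then $\IP(T>t)\in O(t^{-3/2})$ by \cite{DW15}, and $\IE(T)$ is finite.
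\end{example}

To obtain upper bounds, we use a continuous form of ranking supermartingales \cite{CS13,FH15}. A function on $C$ is \emph{separately concave} if it is concave on every segment in $C$ that is parallel to a coordinate axis. We call $V:C\to\IR_{\geq0}$ a \emph{ranking function} if $V(x)+\|x\|^2$ is separately concave. For twice differentiable $V$, this means $\partial_i^2V\leq-2$ for all $i$.

\begin{lemma}[Ranking Functions Bound the Runtime]\label{lem:ranking}
Let $V$ be a ranking function and $x\in C\cap\IZ^r$. Then $V(X_t+x^*)+\min(T,t)$ is a supermartingale for every scheduler, and $\rt(x)\leq V(x+x^*)$.
\end{lemma}

\begin{example}[A Program with Two Variables]\label{ex:two}
Let $\PP_{two}$ have the guard $x<2y\wedge y<2x$. Then $V(x,y)=\tfrac12(2y-x)(2x-y)$ is a ranking function, so $\PP_{two}$ is PAST.
\end{example}

AST is easy to decide, and so is PAST for at most two variables.

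\begin{theorem}[Deciding AST, and PAST for Two Variables]\label{thm:easy}
An IRW program is AST iff no column of $A$ is zero. For $r\leq2$, it is PAST iff every column of $A$ has both a positive and a negative entry.
\end{theorem}

By Ex.~\ref{ex:cyc}, the second criterion already fails for $r=3$.

\section{Certifying PAST and Computing Expected Runtimes}\label{sec:certificates}

A ranking function is an infinite object on an unbounded domain. We now show that it suffices to give a polynomial on the unit ball, provided that copies of it at successive scales fit together.

\begin{definition}[Certificate]\label{def:certificate}
Let $B=\{x\in\IR^r\mid Ax\geq0,\ \|x\|\leq1\}$. A polynomial $U\in\IQ[x_1,\ldots,x_r]$ is a \emph{certificate} if for all $x\in B$ we have
\begin{enumerate}
\item[(i)] $U(x)>0$,
\item[(ii)] $\partial_i^2U(x)<-2$ for all $1\leq i\leq r$, and
\item[(iii)] $4\cdot U(x/2)<U(x)$ whenever $\|x\|=1$.
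\end{enumerate}
\end{definition}

\begin{example}[Ex.~\ref{ex:two} cont.]
The polynomial $2V+\tfrac1{12}(x^2+y^2)^2+\tfrac1{100}$ is a certificate for $\PP_{two}$.
\end{example}

\begin{theorem}[Soundness and Completeness of Certificates]\label{thm:certificates}
An IRW program is PAST iff it has a ranking function iff it has a certificate.
\end{theorem}

The conditions (i)--(iii) are decidable for any given polynomial \cite{Tarski}. So by enumerating polynomials, one finds a certificate for every program that is PAST. The certificate also provides quantitative information.

\begin{theorem}[Bounds and Computation of Expected Runtimes]\label{thm:compute}
If an IRW program is PAST, then $\max_{\|x\|\leq n}\rt(x)\in\Theta(n^2)$. There is an algorithm which, given such a program, an input $x$, and a rational $\varepsilon>0$, computes $\rt(x)$ up to an error of at most $\varepsilon$.
\end{theorem}

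Hence, the worst-case expected runtime is either quadratic or infinite. The next section shows that one cannot decide which of the two cases holds.

\section{Undecidability of PAST}\label{sec:undecidable}

A reduction has to overcome two obstacles. There are no control locations, so the scheduler may select any variable at any time. Moreover, PAST quantifies over all inputs, so one cannot simulate locations by initializing some variables suitably.

Our idea is to exploit that the series in Ex.~\ref{ex:cyc} only just diverges. We construct a guard where the only way to obtain such a series is to follow the edges of a fixed control graph and to pass a test on each edge. Sect.~\ref{sec:chains} presents the problem that we reduce from, Sect.~\ref{sec:control} describes the control graph, and Sect.~\ref{sec:reduction} adds the tests.

\subsection{Chains of Two Polytopes}\label{sec:chains}

A \emph{chain} of a relation $S\subseteq\IR^5\times\IR^5$ is a finite or infinite sequence $\zeta_0,\zeta_1,\ldots$ with $(\zeta_k,\zeta_{k+1})\in S$ for all consecutive elements.

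A deterministic Turing machine is \emph{mortal} if it halts from every configuration, where the state and the contents of the entire two-way infinite tape are arbitrary. Hooper reduced the halting problem to mortality \cite{Hooper} (see also \cite{KO08}), so mortality is $\Sigma^0_1$-hard. We combine this with the standard encoding of tapes by real numbers (cf.~\cite{BBKPT01}).

\begin{lemma}[From Turing Machines to Chains]\label{lem:chains}
For any deterministic Turing machine, one can compute rational polytopes $P,P'\subseteq[\tfrac1{20},\tfrac1{10}]^5\times[\tfrac1{20},\tfrac1{10}]^5$ such that the machine is mortal iff $P\cup P'$ has no infinite chain.
\end{lemma}

\begin{lemma}[Smooth Potentials]\label{lem:potential}
If a compact relation $S$ has no infinite chain, then there is a smooth $R:\IR^5\to\IR$ with $R(\zeta')\geq R(\zeta)+6$ for all $(\zeta,\zeta')\in S$.
\end{lemma}

\subsection{Encoding Control Flow in the Guard}\label{sec:control}

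Our control graph has the vertices $I=\{0,1,1',2,2',3,4,5\}$. Its set $E$ of nine edges consists of the three paths
\[
0\to1\to2\to3,\qquad 0\to1'\to2'\to3,\qquad 3\to4\to5\to0 .
\]
Two vertices are \emph{adjacent} if they are joined by an edge in either direction. Every cycle of the underlying undirected graph has length 6.

\begin{definition}[Tracks and Chords]\label{def:tracks}
For each edge $e=(i,j)$, define the vectors
\[
v_e=2\uu_j-\uu_i\qquad\text{and}\qquad d_e=2\uu_i-\uu_j
\]
in $\IR^I$, and let $Z$ be the set of these 18 vectors. A \emph{chord} is a segment between two different points of $Z$. The chord $[d_e,v_e]$ is the \emph{track} of $e$. For $c\in\IR^I$, let
\[
\sigma(c)=\sum\nolimits_{i\in I}c_i\qquad\text{and}\qquad Q(c)=5\,\sigma(c)^2-\|c\|^2 .
\]
\end{definition}

In the hyperplane $H=\{c\mid\sigma(c)=1\}$, the set where $Q\geq0$ is a Euclidean ball, and $Z$ lies on its boundary sphere. The track of $e=(i,j)$ passes through
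\begin{equation}\label{eq:junction}
\uu_i=\tfrac23d_e+\tfrac13v_e\qquad\text{and}\qquad\uu_j=\tfrac13d_e+\tfrac23v_e .
\end{equation}

The point $M\uu_i$ represents ``being at vertex $i$ on scale $M$''. If $M$ is a multiple of 3, then a random walk from this point with steps $\pm v_e$ reaches $2M\uu_j$ before $\tfrac{2M}{3}d_e$ with probability $\tfrac14$. The guard will keep $c$ in the cone generated by all $d_e$.

\begin{example}[Ex.~\ref{ex:cyc} cont.]
For a directed triangle instead of our graph, let $x,y,z$ count the net numbers of steps along the three edges. Then $c=(2z-x,\,2x-y,\,2y-z)$, and the guard of $\PP_{cyc}$ states that $c$ is in the interior of the cone generated by the $d_e$. The input $(3,6,12)$ corresponds to $c=21\uu_1$.
\end{example}

Let $q(c)$ be the vector consisting of $Q(c)$ and of all products $c_kc_l$ for distinct non-adjacent vertices $k,l$. The following lemma will be used to show that the scheduler gains nothing by leaving the tracks.

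\begin{lemma}[Geometry of the Control Graph]\label{lem:geometry}
\begin{enumerate}
\item[(a)] We have $q(c)=0$ iff $c$ is a multiple of a point of $Z$. Moreover, $q$ is affine on every line with a direction $v_e$.
\item[(b)] Let $c\in H$ with $Q(c)>0$ and $e\in E$. Then $\partial_{v_e}^2\|q\|\geq0$ at $c$. If equality holds, then $c$ lies on a chord with the endpoint $v_e$.
\item[(c)] If two different chords meet in the interior of the ball, then they are the tracks of two edges with a common vertex $i$, and they meet in $\uu_i$.
\end{enumerate}
\end{lemma}

\subsection{The Reduction}\label{sec:reduction}

We now add two registers $a,b$ of five variables each. The register $a$ can be overwritten while traversing the edge $3\to4$, and $b$ while traversing $5\to0$. To test the registers on an edge $e$, we restrict their values at the endpoint $d_e$ of its track.

\begin{definition}[Program for Two Polytopes]\label{def:reduction}
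Let $P,P'$ be as in Lemma~\ref{lem:chains}. For $e\in E$, let $W_e$ consist of all $(a,b)\in[-2,2]^{10}$ that satisfy the test of $e$:
\[
\begin{array}{l@{\quad}|@{\quad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\text{edge} & 0\to1 & 0\to1' & 4\to5 & \text{all others}\\ \hline
\text{test} & (4a,b)\in P & (4a,b)\in P' & a=16b & \text{true}
\end{array}
\]
Let $K\subseteq\IR^I\times\IR^{10}$ be the convex cone generated by all $(d_e,\tfrac32\omega)$ with $e\in E$ and $\omega\in W_e$. The program $\PP(P,P')$ has the 19 variables $x=((y_e)_{e\in E},a,b)$ and the guard $\pi(x)\in\interior(K)$, where
\[
\pi(x)=\Big(\sum\nolimits_{e\in E}y_ev_e+\big(\sum\nolimits_ka_k\big)v_{(3,4)}+\big(\sum\nolimits_kb_k\big)v_{(5,0)},\;\;a,\;\;b\Big).
\]
We say that $y_e$ \emph{belongs} to $e$, the $a_k$ belong to $(3,4)$, and the $b_k$ belong to $(5,0)$.
\end{definition}

A linear form that vanishes on all $v_e$ halves its coefficient along each edge. As every vertex lies on a directed cycle, such a form is zero. So the $v_e$ span $\IR^I$, and similarly, so do the $d_e$. Hence, $\pi$ is surjective and the rational polyhedral cone $K$ has a non-empty interior. By computing the facets of $K$, one can write the guard as $Ax>0$. Thus, $\PP(P,P')$ is an IRW program. Since $K$ contains no line, no column of $A$ is zero, and the program is AST by Thm.~\ref{thm:easy}.

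Given an infinite chain, the scheduler can proceed as in Ex.~\ref{ex:cyc}, where each lap through the control graph checks one step of the chain.

\begin{lemma}[Infinite Chains Yield Infinite Expected Runtimes]\label{lem:lower}
If $P\cup P'$ has an infinite chain, then $\PP(P,P')$ has an input and a scheduler with $\IE(T)=\infty$.
\end{lemma}

For the converse we have to bound all schedulers, including those that ignore the control graph. To this end, we build a ranking function in four steps. The potential of Lemma~\ref{lem:potential} takes care of the tracks, a second function takes care of the other chords, and $\|q\|$ takes care of all remaining points. Finally, a multiple of $Q$ makes the result non-negative without changing the relevant second derivatives.

\begin{lemma}[Finite Chains Yield Ranking Functions]\label{lem:upper}
If $P\cup P'$ has no infinite chain, then $\PP(P,P')$ has a ranking function.
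\end{lemma}

Together with Sect.~\ref{sec:certificates}, this determines the exact degree of undecidability.

\begin{theorem}[Undecidability of PAST]\label{thm:main}
PAST of IRW programs is $\Sigma^0_1$-complete and thus undecidable. This already holds for programs that have 19 variables and are AST.
\end{theorem}

Some authors define PAST by requiring $\IE(T)<\infty$ for each individual scheduler (cf.~\cite{MS24}). As Lemma~\ref{lem:lower} provides a single scheduler, the problem is undecidable for that definition as well.

Thm.~\ref{thm:main} also applies to probabilistic vector addition systems with demonic nondeterminism (\emph{VASS MDPs}). These are finite Markov decision processes whose transitions add constant vectors to a tuple of counters, and which terminate once a counter is negative. For strongly connected VASS MDPs, one can decide in polynomial time whether the worst-case expected termination time from counter values at most $n$ is in $O(n)$, and otherwise it is in $\Omega(n^2)$ \cite{BCKNV19}. This classification cannot be continued by even one degree.

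\begin{corollary}[Quadratic Expected Runtime is Undecidable]\label{cor:vass}
It is undecidable whether the expected termination time of a strongly connected VASS MDP is in $O(n^2)$, even if every counter has drift zero under every scheduler.
\end{corollary}

\section{Conclusion and Related Work}\label{sec:conclusion}

We showed that the decision procedure for PAST of CP programs cannot be extended to any class that allows both conjunctive guards and nondeterministic choice. Interleaving a fixed number of symmetric random walks already leads to undecidability, cf.\ Sect.~\ref{sec:undecidable}. For these programs, PAST is nevertheless semi-decidable, and if it holds, then one obtains tight asymptotic bounds and arbitrarily precise values for the expected runtime, cf.\ Sect.~\ref{sec:certificates}.

\paragraph{\textbf{Related Work.}}
Apart from CP programs \cite{GGH19}, PAST is known to be decidable for loops that choose randomly between two commuting diagonalizable linear updates \cite{MG25}. The hardness results of \cite{KK15,MS24} concern Turing-complete languages. Polynomial ranking supermartingales are synthesized in \cite{CFG16}. Our certificates differ from these by condition (iii), which lets us use the same polynomial on every scale.

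The closest program model is that of VASS MDPs. In addition to \cite{BCKNV19}, there are polynomial-time results on runtime estimates that hold with high probability \cite{AK23,Ajdarow26}. Cor.~\ref{cor:vass} shows a limit for such results in the case of expected values. Undecidability is known for qualitative reachability in MDPs induced by vector addition systems \cite{ACMSS16} and for the stability of constrained random walks \cite{Gamarnik02}. In both models, the transition probabilities can depend on which counters are zero. In an IRW program they never depend on the state, and the boundary of the guard only ends the run.

Random walks that are interleaved by a scheduler have been studied for token collisions on finite graphs \cite{CTW93} and in optimal switching \cite{MSV90}. Without a scheduler, the tail of the exit time from a cone is determined in \cite{DW15}.

Several of our tools come from other areas. The duality between separately concave functions and martingales that move one coordinate at a time goes back to Burkholder \cite{Burkholder84} and to Aumann and Hart \cite{AH86}. The scheduler of Ex.~\ref{ex:cyc} has the shape of a staircase laminate \cite{CFM05}, and the function $\|q\|$ is modeled on polyconvex functions \cite{Ball77}. Hooper's theorem was applied to piecewise affine systems in \cite{BBKPT01}. To our knowledge, the encoding of control flow by a convex guard in Sect.~\ref{sec:undecidable} is new.

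\paragraph{\textbf{Future Work.}}
We leave open whether PAST is decidable for IRW programs with 3 to 18 variables. Moreover, our reduction needs the scheduler, so it does not settle the decidability of PAST for purely probabilistic CP programs with conjunctive guards.

\appendix
\section*{Appendix}

App.~\ref{app:programs}--\ref{app:undecidable} contain the proofs for Sect.~\ref{sec:programs}--\ref{sec:undecidable}. We often use that the closure of $C$ is $\overline C=\{x\mid Ax\geq0\}$ and that $\overline C+C\subseteq C$.

\section{Proofs for Sect.~\ref{sec:programs}}\label{app:programs}

\begin{proof}[of Lemma~\ref{lem:ranking}]
If $X_t\in C$, then $y=X_t+x^*$ satisfies $y+[-2,2]^r\subseteq C$. So separate concavity of $V+\|\cdot\|^2$ yields
\[
\tfrac12\big(V(y+\uu_i)+V(y-\uu_i)\big)\leq V(y)-1
\]
for every $i$. In particular, $V(X_t+x^*)$ is defined at all times, and $V(X_t+x^*)+\min(T,t)$ is a supermartingale. As $V\geq0$, we get $\IE(\min(T,t))\leq V(x+x^*)$. Now let $t\to\infty$. \qed
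\end{proof}

\begin{proof}[of Thm.~\ref{thm:easy}]
If column $i$ is zero, then always selecting $i$ keeps the guard true forever. Now assume that no column is zero. Every component of $A(X_t+x^*)$ is a non-negative integer-valued martingale, so almost surely it is eventually constant. Each loop iteration changes at least one component. Hence, the program is AST.

If column $i$ lacks a positive or a negative entry, then $C$ contains a ray from $x^*$ in direction $\uu_i$ or $-\uu_i$. A symmetric random walk needs infinite expected time to leave a ray, so the program is not PAST. Otherwise, $\overline C$ meets the coordinate axes only in $0$. For $r=1$, this is impossible since $C\neq\emptyset$. For $r=2$, compactness gives a $\delta>0$ with $|x_1x_2|\geq\delta\|x\|^2$ on $\overline C$, and $x_1x_2$ has a constant sign on the connected set $C$. So $|x_1x_2|/\delta-\|x\|^2$ is a ranking function. \qed
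\end{proof}

\section{Proofs for Sect.~\ref{sec:certificates}}\label{app:certificates}

\begin{proof}[of Thm.~\ref{thm:certificates}]
By Lemma~\ref{lem:ranking}, a ranking function implies PAST.

\smallskip\noindent\emph{From PAST to a certificate.}
Let $\beta_k$ be the $k$-fold convolution of the indicator function of $[-\tfrac12,\tfrac12]$. The functions $\beta_2$ and $\beta_4$ are non-negative, vanish outside $(-2,2)$, and for each of them the integer translates sum to 1. Moreover, $\beta_4$ is twice continuously differentiable with $\beta_4''(s)=\beta_2(s+1)-2\beta_2(s)+\beta_2(s-1)$. As $\rt$ is finite, we can define
\[
U_0(x)=\sum\nolimits_{z\in\IZ^r}\rt(x^*+z)\cdot\prod\nolimits_{1\leq j\leq r}\beta_4(x_j-z_j).
\]
Let $x\in\overline C$. All $z$ with $\|z-x\|_\infty<2$ satisfy $x^*+z\in C$, and hence $U_0(x)\geq1$. By summation by parts, $\partial_i^2U_0(x)$ is a convex combination of the numbers
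\[
\rt(x^*+z+\uu_i)-2\,\rt(x^*+z)+\rt(x^*+z-\uu_i)
\]
for these $z$. So \eqref{eq:bellman} gives $\partial_i^2U_0(x)\leq-2$. For $n\geq1$, let
\[
U_n(x)=\tfrac2n\sum\nolimits_{0\leq k<n}4^{-k}\,U_0(2^kx)+\tfrac1{12}\|x\|^4 .
\]
On $B$, we have $U_n>0$ and $\partial_i^2U_n\leq-4+1$. For $x\in B$ with $\|x\|=1$, the sum telescopes in
\[
4U_n(x/2)-U_n(x)=\tfrac2n\big(4U_0(x/2)-4^{1-n}U_0(2^{n-1}x)\big)-\tfrac1{16}\;\leq\;\tfrac8nU_0(x/2)-\tfrac1{16}.
\]
Thus, $U_n$ satisfies (i)--(iii) for large $n$. These are strict inequations on compact sets. On $[-1,1]^r$, the function $U_n$ and its derivatives up to order 2 can be approximated uniformly by a rational polynomial and its derivatives. Every sufficiently good approximation is a certificate.

\smallskip\noindent\emph{From a certificate to a ranking function.}
Let $U$ be a certificate and let $\lambda\geq4$ be any number with $\lambda U(x/2)<U(x)$ for all $x\in B$ with $\|x\|=1$. For $x\in C$, define
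\[
V_\lambda(x)=\inf\{\lambda^k\,U(x/2^k)\mid k\in\IN,\ 2^k\geq\|x\|\}.
\]
Each term is positive and has $\partial_i^2\leq-2$ wherever it is admitted. If $\|x\|=2^k$ for some $k\in\IN$, then term $k$ is greater than term $k+1$ in a neighborhood of $x$, so it can be omitted there. Hence, near every point of $C$, the function $V_\lambda+\|\cdot\|^2$ is the infimum of a fixed family of separately concave functions. Concavity on a segment is a local property, so $V_\lambda$ is a ranking function. \qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:compute}]
By enumeration and \cite{Tarski}, we find a certificate $U$, rational numbers $0<\mu\leq\mu'$ with $\mu\leq U\leq\mu'$ on $B$, and a rational $\lambda>4$ as in the previous proof. Such a $\lambda$ exists by compactness. Let $\gamma=\log_2\lambda>2$ and $N(x)=\max(1,\|x\|)$. The definition of $V_\lambda$ yields
\[
V_4\leq4\mu'N^2\qquad\text{and}\qquad\mu N^\gamma\leq V_\lambda\leq\lambda\mu'N^\gamma .
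\]
So by Lemma~\ref{lem:ranking}, $\rt(x)\leq4\mu'N(x+x^*)^2$ for all $x$. On the other hand, $C$ contains $nx^*+[-2n,2n]^r$. Hence, always selecting the first variable shows $\rt(nx^*)\geq4n^2$. This proves the asymptotic bound.

Now let $x\in C\cap\IZ^r$ and $N_0=N(x+x^*)$. For every scheduler, Lemma~\ref{lem:ranking} gives $\IE(N(X_t+x^*)^\gamma)\leq\lambda\mu'N_0^\gamma/\mu$, and Markov's inequality gives $\IP(T>t)\leq4\mu'N_0^2/t$. By H\"older's inequality,
\begin{align*}
\IE(T)-\IE(\min(T,t))&\leq\IE\big(\rt(X_t)\cdot\mathbf 1_{T>t}\big)\\
&\leq4\mu'\cdot\big(\lambda\mu'N_0^\gamma/\mu\big)^{2/\gamma}\cdot\big(4\mu'N_0^2/t\big)^{1-2/\gamma}.
\end{align*}
This bound does not depend on the scheduler. We compute a $t$ for which it is below $\varepsilon$ and return $\rt_t(x)$. \qed
\end{proof}

\section{Proofs for Sect.~\ref{sec:undecidable}}\label{app:undecidable}

\subsection{Proofs for Sect.~\ref{sec:chains}}

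\begin{proof}[of Lemma~\ref{lem:chains}]
Let the tape alphabet be $\{0,\ldots,\beta-1\}$ and number the states from 0. We encode a state $s$ together with a scanned symbol $\tau$ as $\ell=\beta s+\tau$. Let $n$ be greater than all these codes. The two halves of the tape are stacks, represented by numbers in $[0,1]$, where
\[
\push_\tau(\lambda)=\frac{2\tau+\lambda}{2\beta}.
\]
For different symbols $\tau$, these injective maps send $[0,1]$ to disjoint subintervals of $[0,1]$. We work in the box $[0,n]^2\times[0,n^2]\times[0,1]^2$, which is mapped onto $[\tfrac1{20},\tfrac1{10}]^5$ by a rational affine bijection in the end.

The polytope $P$ advances a clock. It consists of all pairs of points in the box that have the form
\[
\big((\ell,\,k,\,k_2,\,\lambda,\,\rho),\;(\ell,\,k+1,\,k_2+2k+1,\,\lambda,\,\rho)\big).
\]
The polytope $P'$ performs machine steps. If for the code $\ell$ the machine writes $\tau'$, enters the state $s'$, and moves right, then we take all pairs
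\begin{equation}\label{eq:step}
\big((\ell,\,\ell,\,\ell^2,\,\lambda,\,\push_\tau(\rho)),\;(\beta s'+\tau,\,0,\,0,\,\push_{\tau'}(\lambda),\,\rho)\big)
\end{equation}
with a symbol $\tau$ and $\lambda,\rho\in[0,1]$. For moves to the left, the two stacks change roles. Let $P'$ be the convex hull of all these pairs. Since it suffices to take $\lambda,\rho\in\{0,1\}$, this is a rational polytope.

An infinite run of the machine yields an infinite chain. Here, a stack $\tau_1\tau_2\ldots$ is represented by $\sum_j2\tau_j(2\beta)^{-j}$, and each machine step with code $\ell$ is preceded by $\ell$ steps of $P$.

Conversely, consider an infinite chain. It has infinitely many $P'$-steps, because $P$ increments the bounded component $k$. Each $P'$-step resets $(k,k_2)$ to $(0,0)$. So every $P'$-step except the first starts with $(k,k_2)=(j,j^2)$ for some $j\in\IN$. Write such a step as a convex combination of the generating pairs. Their codes have mean $j$ and mean square $j^2$, so all of them are $j$. Hence, the first component of the source is the integer $j$. Moreover, since \eqref{eq:step} is affine in $(\tau,\lambda,\rho)$, the step has the form \eqref{eq:step} or its mirror image with $\ell=j$ and a real $\tau\in[0,\beta-1]$. The first component $\beta s'+\tau$ of its target stays unchanged until the next $P'$-step, where it must be an integer. Thus, $\tau$ is a symbol.

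So the chain describes an infinite run of the machine on two real-valued stacks. Since the images of the maps $\push_\tau$ are disjoint, a pop that matches an earlier push returns the pushed symbol and restores the previous value. We take the symbols returned by the unmatched pops as the initial tape contents and fill all remaining cells arbitrarily. The machine does not halt from this configuration. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:potential}]
Let $S_L=S+(-\tfrac1L,\tfrac1L)^{10}$. If $S_L$ had a chain with $L$ steps for every $L\geq1$, then a diagonal argument would give an infinite chain of the compact relation $S$. So fix an $L$ without such a chain. Let $R_0(\zeta)$ be the maximal number of steps of a chain of $S_L$ that ends in $\zeta$. Then $R_0$ is bounded, and it is measurable as the sets $\{R_0\geq k\}$ are open. For $(\zeta,\zeta')\in S$ and $\|z\|_\infty<\tfrac1L$, we have $R_0(\zeta'+z)\geq R_0(\zeta+z)+1$. Now let $R$ be the convolution of $6R_0$ with a smooth probability density whose support lies in $(-\tfrac1L,\tfrac1L)^5$. \qed
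\end{proof}

\subsection{Proofs for Sect.~\ref{sec:control}}

\begin{proof}[of Lemma~\ref{lem:geometry}]
(a) The graph has no triangles and no isolated vertices. So the products $c_kc_l$ in $q(c)$ all vanish iff the support of $c$ is contained in some edge $e=(i,j)$. In that case, $Q(c)=2(2c_i+c_j)(c_i+2c_j)$, which is zero iff $c$ is a multiple of $v_e$ or $d_e$. The components of $q$ are quadratic forms, so the coefficient of $t^2$ in $q(c+tv_e)$ is $q(v_e)=0$.

\smallskip\noindent
(b) The bilinear form of $Q$ is $\langle c,c'\rangle=5\sigma(c)\sigma(c')-\sum_ic_ic_i'$. By the Cauchy--Schwarz inequality, it is positive for any two different points of the ball. By (a), we have $q(c+tv_e)=q(c)+tq'$ for some vector $q'$, and $q(c)\neq0$. Hence, the second derivative of the norm at $t=0$ is non-negative, and it is zero only if $q'$ is a multiple of $q(c)$. The $Q$-components of $q'$ and $q(c)$ are $2\langle c,v_e\rangle>0$ and $Q(c)>0$. So in that case there is a $t>0$ with $q(c-tv_e)=0$. By (a), $c=\alpha g+tv_e$ for some $g\in Z$ and $\alpha\in\IR$. Now $0<Q(c)=2\alpha t\langle g,v_e\rangle$ implies $g\neq v_e$ and $\alpha>0$. As $\alpha+t=\sigma(c)=1$, the point $c$ lies on the chord $[g,v_e]$.

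\smallskip\noindent
(c) Let $[g_1,g_2]$ and $[g_3,g_4]$ be the two chords. A line meets a sphere in at most two points, so the four endpoints are distinct. The common point gives a relation
\begin{equation}\label{eq:relation}
\alpha_1g_1+\alpha_2g_2=\alpha_3g_3+\alpha_4g_4\qquad\text{with }\alpha_1,\ldots,\alpha_4>0 .
\end{equation}
The support of each $g_k$ is an edge, and each edge is the support of exactly two points of $Z$. The edges that occur form a forest with at least two edges, since all cycles have length 6. Such a forest has at least two edges that contain a leaf. By \eqref{eq:relation}, no vertex is in the support of just one $g_k$. So each of these two edges occurs twice, i.e., $\{g_1,\ldots,g_4\}=\{d_e,v_e,d_f,v_f\}$ for two edges $e\neq f$.

If $e$ and $f$ were disjoint, then these four vectors would be linearly independent. So $e$ and $f$ have a common vertex $i$. Then the vectors span a space of dimension 3, and \eqref{eq:relation} is their only linear relation up to scaling. By \eqref{eq:junction}, this is the relation which expresses that $\uu_i$ lies on both tracks. Comparing the signs of the coefficients shows that the two chords are these tracks. \qed
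\end{proof}

\subsection{Proofs for Sect.~\ref{sec:reduction}}

We write the points of $\IR^I\times\IR^{10}$ as $p=(c,w)$ and call $w=(a,b)$ their \emph{data}.

\begin{proof}[of Lemma~\ref{lem:lower}]
Let $\zeta_0,\zeta_1,\ldots$ be an infinite chain. We follow an infinite path $i_0,i_1,\ldots$ from $i_0=0$ through the control graph. Its $k$-th lap passes through $1$ if $(\zeta_k,\zeta_{k+1})\in P$, and through $1'$ otherwise. To the $n$-th vertex of the path we attach a vector $\omega_n=(a,b)\in[0,\tfrac1{10}]^{10}$. In lap $k$, these vectors are as follows:
\[
\begin{array}{c@{\;\;}|@{\;\;}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
\text{vertex}&0&1,1'&2,2'&3&4&5\\ \hline
a&\zeta_k/4&\zeta_k/8&\zeta_k/16&\zeta_k/32&\zeta_{k+1}&\zeta_{k+1}/2\\
b&\zeta_{k+1}&\zeta_{k+1}/2&\zeta_{k+1}/4&\zeta_{k+1}/8&\zeta_{k+1}/16&\zeta_{k+1}/32
\end{array}
\]
Let $M_n=3\cdot2^n$ and $p_n=M_n\cdot(\uu_{i_n},\omega_n)$. Then $p_n$ and $p_{n+1}$ have the same data, except for $a$ on the edge $(3,4)$ and $b$ on the edge $(5,0)$. We call these the two \emph{writing} edges.

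\smallskip\noindent\emph{All $p_n$ lie in $K$.}
For $e=(i_n,i_{n+1})$, let
\[
p_n^-=\tfrac13(4p_n-p_{n+1})=\tfrac{2M_n}3\cdot\big(d_e,\tfrac32\omega\big),\qquad\text{where }\omega=\tfrac13(4\omega_n-2\omega_{n+1}).
\]
If $e$ is not writing, then $\omega=\omega_n$, which passes the test of $e$. If $e$ is writing, then $\omega\in[-2,2]^{10}=W_e$. Thus, $p_n^-\in K$. We have $p_n=\tfrac34p_n^-+\tfrac14p_{n+1}$, and $4^{-k}p_{n+k}$ tends to $0$. Hence, $p_n=\tfrac34\sum_{k\geq0}4^{-k}p_{n+k}^-$ lies in the closed cone $K$.

\smallskip\noindent\emph{The scheduler.}
Let $D=\{0\}\times[-1,0]^{10}$. Since $\pi$ is surjective and $K$ has a non-empty interior, there is an input $x\in\IZ^{19}$ with $\pi(x)-p_0+D\subseteq\interior(K)$. We first ignore the guard and observe the run through the point $\tilde p=p_0+\pi(X_t-x)$. The scheduler works in rounds. At the start of round $n$, the point $\tilde p$ will lie in $p_n+D$ and have non-negative data. This holds for $n=0$.

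Consider round $n$, and let $M=M_n$ and $e=(i_n,i_{n+1})$. Every variable that belongs to $e$ gets a \emph{quota} in $\IN$. For a register variable, let $z\in[0,M/10]$ be its entry in $\tilde p$ and let $z'\in[M/10,M/5]$ be its entry in $p_{n+1}$. Its quota is $\lfloor z'-z\rfloor\leq M/5$. The quota of $y_e$ is chosen such that all quotas sum to $M$.

The scheduler always selects the first variable of $e$ whose net change in this round is below its quota. The sum of the net changes is a symmetric random walk. The round is \emph{won} if this sum reaches $M$ and \emph{lost} if it reaches $-M/3$. So it is won with probability $\tfrac14$, and its expected length is $M^2/3$. After a win, all quotas are met exactly. Then $\tilde p\in p_{n+1}+D$ has non-negative data, and round $n+1$ begins. After a loss, the scheduler behaves arbitrarily.

\smallskip\noindent\emph{The guard holds during all rounds.}
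A round that is lost on a non-writing edge ends in $p_n^-+D$. On a writing edge, every net change is at least $-4M/3$ and at most the quota. So a lost round ends in a point $(\tfrac{2M}3d_e,w)$ with $w\in[-2M,2M]^{10}$, which lies in $K$. Hence, all possible final points of a round lie in the convex set $K+D$. During a round, $\tilde p$ is a martingale with finitely many values, and the round ends almost surely. So every intermediate point is a convex combination of final points and also lies in $K+D$. By the choice of $x$, this gives $\pi(X_t)\in K+\interior(K)\subseteq\interior(K)$.

Therefore, $\IE(T)\geq\sum_{n\geq0}4^{-n}\cdot M_n^2/3=\sum_{n\geq0}3=\infty$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:upper}]
Let $K_1=\{(c,w)\in K\mid c\in H\}$. This is the convex hull of the generators of $K$, so it is compact. If $(c,w)\in K_1$, then $c$ is a convex combination of the points $d_e$ on the sphere. As the ball is strictly convex, we obtain:
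\begin{itemize}
\item[$\bullet$] $Q(c)\geq0$, and $c$ is none of the points $v_e$.
\item[$\bullet$] If $Q(c)=0$, then $(c,w)=(d_e,\tfrac32\omega)$ for some $e\in E$ and $\omega\in W_e$. We call such points \emph{exits}.
\end{itemize}
Let $Y$ be the compact set of all pairs $(p,v)$, where $p=(c,w)\in K_1$ and $v$ is the image of one of the 19 unit vectors under $\pi$. If the corresponding variable belongs to the edge $e$, then the first component of $v$ is $v_e$. Let $Y_1$ consist of the pairs where $c$ lies on a chord with this endpoint $v_e$, and let $Y_0\subseteq Y_1$ consist of the pairs where $c$ lies on the track of this edge $e$. Both sets are compact, and $Y_1$ contains every pair whose point $p$ is an exit.

We use the following two standard facts.
\begin{itemize}
\item[(A)] Let $f$ and $g\geq0$ be continuous on a compact set, with $f>0$ wherever $g=0$. Then $f+Lg>0$ for all sufficiently large $L$.
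\item[(B)] Let $\Omega=H\setminus\{v_e\mid e\in E\}$. Consider a function on a relatively closed subset of $\Omega$ or of $\Omega\times\IR^{10}$, which near each point of this subset is the restriction of a smooth function. By a partition of unity, it has a smooth extension to $\Omega$ or $\Omega\times\IR^{10}$, respectively.
\end{itemize}
After applying (B), we always extend the result to all positive multiples by homogeneity of degree 2. In this way we get a function that is smooth in a neighborhood of $K\setminus\{0\}$. The formulas below are homogeneous of degree 2 as well. So if the extension agrees with such a formula over a chord, then it does so over the two-dimensional sector spanned by this chord. Thus, if $v_e$ is an endpoint of the chord and $v$ belongs to $e$, then $\partial_v^2$ can be computed from the formula.

\medskip\noindent\emph{Step 1: The tracks.}
Take $R$ from Lemma~\ref{lem:potential} for $S=P\cup P'$, and define the following functions of $w=(a,b)$:
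\[
\begin{array}{l@{\qquad}l@{\qquad}l}
F_0=R(4a), & F_1=F_{1'}=R(2b)-5, & F_2=F_{2'}=R(4b)-4,\\[2pt]
F_3=R(8b)-3, & F_4=R(16b)-2, & F_5=R(2a)-1.
\end{array}
\]
Then for every edge $e=(i,j)$ we have
\begin{equation}\label{eq:progress}
F_j(\omega/2)\geq F_i(\omega)+1\qquad\text{for all }\omega\in W_e .
\end{equation}
Indeed, for the two edges leaving $0$, the test gives $R(b)\geq R(4a)+6$. For the edge $(4,5)$, the test gives $R(a)=R(16b)$. For all other edges, both sides of \eqref{eq:progress} are identical.

For $e=(i,j)$, let $h=c_i+\tfrac12c_j$ and define, for $h>0$,
\[
\Phi_e(c,w)=h\cdot\Big(c_i\,F_i\big(\tfrac wh\big)+2c_j\,F_j\big(\tfrac w{2h}\big)\Big).
\]
Note that $h>0$ on the track of $e$ except at $v_e$. A step of a variable that belongs to $e$ does not change $h$. It does not change the values of $F_i$ and $F_j$ either, because $F_3,F_4$ do not depend on $a$, and $F_5,F_0$ do not depend on $b$. So $\Phi_e$ is affine in the directions that belong to $e$. By \eqref{eq:progress}, at an exit we get
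\[
\Phi_e(d_e,\tfrac32\omega)=3\big(F_i(\omega)-F_j(\omega/2)\big)\leq-3 .
\]

By Lemma~\ref{lem:geometry}(c), different tracks only meet in the points $\uu_i$. Near $\uu_i$, let $\Phi_i(c,w)=c_i^2F_i(w/c_i)$. If $e$ is any edge with the endpoints $i$ and $k$, in either direction, then $\Phi_e=\Phi_i$ whenever $c_k=0$. Hence, near $\uu_i$ the smooth function
\[
\Phi_i+\sum\nolimits_{e\text{ incident to }i}(\Phi_e-\Phi_i)
\]
agrees with $\Phi_e$ over the track of each incident edge $e$. So (B) yields a function $\Phi$ that agrees with $\Phi_e$ on $[d_e,v_e)\times\IR^{10}$ for every $e$. Let $\Psi_0=\Phi+\sigma^2$. Then
\[
\partial_v^2\Psi_0=2\ \text{ on }Y_0\qquad\text{and}\qquad\Psi_0\leq-2\ \text{ at all exits.}
\]

\medskip\noindent\emph{Step 2: The other chords.}
Let $G(c)$ be the sum of all $(c_kc_l)^2$ for distinct non-adjacent $k,l$. Each form $c_kc_l$ vanishes on $Z$. So for any two edges $e,f$ there is a $\kappa_{fe}\geq0$ with
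\[
G(\alpha d_f+tv_e)=\kappa_{fe}\,\alpha^2t^2 .
\]
The zeros of $G$ in the ball are exactly the points of the tracks. Thus, $\kappa_{ee}=0$, and Lemma~\ref{lem:geometry}(c) gives $\kappa_{fe}>0$ for $f\neq e$.

The second derivative of $s^2/(1+s)^2$ is $(2-4s)/(1+s)^4$. Hence, there is a smooth function $\varphi$ on $[0,\infty)$ with $\varphi''>0$ that equals $s^2/(1+s)^2$ on $[0,\tfrac14]$. We prescribe a function $\Theta$ by
\[
\begin{array}{l@{\qquad}l}
\Theta(\alpha d_f+tv_e)=\kappa_{fe}\,\alpha^2\varphi(t/\alpha)&\text{on each half-open chord }[d_f,v_e),\\[2pt]
\Theta=\sigma^2&\text{on each open chord }(v_f,v_e).
\end{array}
\]
By Lemma~\ref{lem:geometry}(c), these chords only meet in the points $d_f$ and $\uu_i$. Near $d_f$, the function $\Theta$ is the restriction of $G/\sigma^2$. Near $\uu_i$ it is zero, since only tracks pass through $\uu_i$. Every other point lies on a single chord, where $\Theta$ is smooth. So (B) applies, and we regard the extension as a function that does not depend on $w$.

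The function $\Theta$ vanishes at all exits, and $\partial_v^2\Theta=0$ on $Y_0$. On $Y_1\setminus Y_0$, the value of $\partial_v^2\Theta$ is either $\kappa_{fe}\varphi''(t/\alpha)$ with $f\neq e$ or $2$, so it is positive. By (A), there is an $L_1$ such that $\Psi_1=\Psi_0+L_1\Theta$ satisfies
\[
\partial_v^2\Psi_1\geq2\delta\ \text{ on }Y_1\qquad\text{and}\qquad\Psi_1\leq-2\ \text{ at all exits,}
\]
for some $\delta>0$.

\medskip\noindent\emph{Step 3: All remaining points.}
The set of pairs in $Y$ with $\partial_v^2\Psi_1\leq\delta$ is compact and disjoint from $Y_1$. On this set we have $Q>0$, so $\partial_v^2\|q\|$ is continuous there, and it is positive by Lemma~\ref{lem:geometry}(b). The same lemma gives $\partial_v^2\|q\|\geq0$ for all other pairs with $Q>0$. So for a large $L_2$, the function $\Psi_2=\Psi_1+L_2\|q\|$ satisfies
\[
\partial_v^2\Psi_2\geq\delta\qquad\text{for all pairs in $Y$ with }Q>0 .
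\]
Moreover, $\Psi_2$ is continuous on $K_1$. As $q(d_e)=0$, we still have $\Psi_2\leq-2$ at all exits.

\medskip\noindent\emph{Step 4: Non-negativity.}
On $K_1$, the form $Q$ is non-negative and only vanishes at the exits. So by (A), there is an $L_3$ such that
\[
V=\tfrac2\delta\cdot(L_3Q-\Psi_2)
\]
is positive on $K_1$. By Lemma~\ref{lem:geometry}(a), $\partial_v^2Q=0$ for all 19 directions $v$. Furthermore, $Q>0$ on $\interior(K)$, so $V$ is smooth there. Since $V$ is homogeneous of degree 2, its second derivatives are invariant under scaling. Hence, $V>0$ and $\partial_v^2V\leq-2$ hold on all of $\interior(K)$. This means that $V\circ\pi$ is a ranking function for $\PP(P,P')$. \qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:main}]
PAST is in $\Sigma^0_1$ by Thm.~\ref{thm:certificates}, since certificates can be enumerated and checked. For hardness, take a Turing machine, compute $P,P'$ by Lemma~\ref{lem:chains}, and construct $\PP(P,P')$. This program has 19 variables and is AST. If the machine is mortal, then the program is PAST by Lemmas~\ref{lem:upper} and~\ref{lem:ranking}. Otherwise, it is not PAST by Lemma~\ref{lem:lower}. \qed
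\end{proof}

\begin{proof}[of Cor.~\ref{cor:vass}]
For an IRW program with the matrix $A\in\IZ^{m\times r}$, take $m$ counters, one nondeterministic state, and $r$ probabilistic states. The nondeterministic state can move to any probabilistic state without changing the counters. The $i$-th probabilistic state returns to the nondeterministic one and adds $A\uu_i$ or $-A\uu_i$, each with probability $\tfrac12$. This VASS MDP is strongly connected and has drift zero.

With the initial counter values $Ax-(1,\ldots,1)$, it simulates the program on the input $x$, using two transitions per loop iteration. Randomized schedulers, as allowed in \cite{BCKNV19}, do not increase the supremum of the expected runtimes \cite{Puterman}. The expected termination time is monotonic in the initial counter values, and $A(nx^*)\geq(n,\ldots,n)$. So by Thm.~\ref{thm:compute}, it is in $O(n^2)$ if the program is PAST. Otherwise, it is infinite for all large $n$. Now the claim follows from Thm.~\ref{thm:main}. \qed
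\end{proof}

\end{document}
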